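# A short proof of stability and sharp decay for rarefaction waves of viscous hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Huang, Liu and Xu recently proved $H^2$ stability and $L^p$ decay for weak rarefaction waves of general strictly hyperbolic systems $U_t+F(U)_x=U_{xx}$. We give a short proof of their theorem. Stability follows from the unweighted $L^2$ identity and an elementary transversality lemma. Decay follows from the scalar maximum principle. The proof also yields the endpoint rate $t^{-1/4}$ in $L^\infty$, and one smallness threshold for all $p$.

## 1. Introduction

### Setting

Consider

$$U_t+F(U)_x=U_{xx},\qquad U(0,\cdot)=U_0,\qquad x\in\mathbb R,\quad U\in\mathbb R^n. \tag{1.1}$$

We use the hypotheses of [5]. The flux $F$ is $C^7$ near a compact set $\mathcal K$. On $\mathcal K$, the matrix $DF$ has real eigenvalues $\lambda_1<\dots<\lambda_n$ with gaps at least $\theta_0>0$, and smooth left and right eigenvectors with $l_ir_j=\delta_{ij}$. One family $k\in\{1,\dots,n\}$ is genuinely nonlinear: $\nabla\lambda_k\cdot r_k\ge g_0>0$.

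Parametrize a $k$-rarefaction curve by its speed, rescaling $r_k$ so that

$$U_c'(w)=r_k(U_c(w)),\qquad \lambda_k(U_c(w))=w,\qquad w_-\le w\le w_+ .$$

This arc lies in $\mathcal K$, at distance $\kappa>0$ from $\partial\mathcal K$. Put $\delta=w_+-w_->0$, and let $w(t,x)$ solve

$$w_t+ww_x=w_{xx},\qquad w(0,x)=\tfrac12(w_-+w_+)+\tfrac\delta2\tanh(\delta x).$$

The smooth profile is $\bar U=U_c(w)$. The centered wave is $U^R=U_c\circ w^R$, where $w^R(\xi)=\max\{w_-,\min\{\xi,w_+\}\}$.

From now on $\lambda_i,l_i,r_i$ are evaluated at $U_c(w)$, and primes on them denote $d/dw$. Set

$$W=U-\bar U,\qquad z_i=l_iW,\qquad Z=(z_1,\dots,z_n),\qquad A=\big(\|W(0)\|_{H^2}^2+\delta^3\big)^{1/2}.$$

For $j\ne i$, the $j$-waves that approach an $i$-wave located at $x$ occupy the half-line

$$I_{ij}(x)=(-\infty,x)\ \text{ if } j>i,\qquad I_{ij}(x)=(x,\infty)\ \text{ if } j<i .$$

With this notation, the four dissipation functionals of [5] are

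$$\mathcal D_p=\sum_i\int|z_i|^{p-2}z_{i,x}^2\,dx,\qquad \mathcal G_p=\sum_i\int w_x|z_i|^p\,dx,\qquad \mathcal Y_p=\sum_{i\ne j}\int|z_i|^pz_j^2\,dx,$$

$$\mathcal B_p=\sum_{i\ne j}\int z_{i,x}(x)^2\int_{I_{ij}(x)}\Big(p(p-1)|z_i(x)|^{p-2}z_j(y)^2+2|z_j(y)|^p\Big)\,dy\,dx .$$

**Theorem.** *There are $A_0,C>0$, depending only on $F$ and its eigenframe on $\mathcal K$ and on $\theta_0,g_0,\kappa$, with the following property. If $A\le A_0$, then (1.1) has a unique global strong solution with $W\in C([0,\infty);H^2)$ and $W_x\in L^2(0,\infty;H^2)$. It satisfies*

$$\sup_{t\ge0}\|W\|_{H^2}^2+\int_0^\infty\Big(\|W_x\|_{H^2}^2+\sum_{j=0}^2\int w_x|\partial_x^jW|^2\,dx\Big)dt\le CA^2, \tag{1.2}$$

$$\|W(t)\|_{L^p}\le CA(1+t)^{-\frac12(\frac12-\frac1p)}\qquad(2\le p\le\infty), \tag{1.3}$$

$$\sup_{t\ge0}\|W\|_{L^p}^p+\int_0^\infty(\mathcal D_p+\mathcal G_p+\mathcal Y_p+\mathcal B_p)\,dt\le C_pA^p\qquad(2\le p<\infty), \tag{1.4}$$

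$$\lim_{t\to\infty}\ \sup_x|U(t,x)-U^R(x/t)|=0. \tag{1.5}$$

### Previous results

Stability of rarefaction waves was proved by Il'in and Oleinik [7] for scalar laws, by Matsumura and Nishihara [8] for viscous gas dynamics, and by Xin [10] for $2\times2$ systems. Szepessy and Zumbrun [9] treated general systems with spatially localized perturbations.

For general systems and $H^2$ perturbations, the best result, and the only proof I know, is that of He, Huang, Liu and Xu [5, Theorem 2.1]. They prove (1.2), (1.5), the decay (1.3) for integers $p\ge3$, and (1.4) for integers $p\ge4$. Their smallness thresholds for the last two statements depend on $p$.

Their stability proof constructs a matrix weight by solving ODEs, derives weighted estimates at three derivative levels, and closes them with a quartic interaction functional. Their decay proof uses, for each $p$, a second weight, an $L^p$ energy estimate, two mixed interaction functionals, a Lyapunov inequality and Nash's inequality.

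### What is new

The Theorem contains all of [5, Theorem 2.1]. The proof is shorter for three reasons.

1. **No weight is needed.** The slope $w_x$ is a conserved density moving with the $k$-th speed. Each $z_i^2$ is a density moving with nearly the $i$-th speed, with an integrable source. One lemma therefore bounds both $\iint z_i^2z_j^2$ for $i\ne j$ and $\iint w_xz_i^2$ for $i\neq k$. Higher derivatives then require only the energy inequality for the heat equation.

2. **No $L^p$ energy estimate is needed.** Add to $z_i$, after a quadratic correction, the $H^1$ energy of the approaching waves. The sum obeys a scalar maximum principle. This proves (1.3) for $p=\infty$, and the other exponents follow by interpolation.

3. **Estimate (1.4) needs no separate argument.** It follows from the $L^2$ estimates by taking out a factor $\|Z\|_{L^\infty}^{p-2}$.

The case $p=\infty$ of (1.3), and the independence of $A_0$ and $C$ from $p$, go beyond [5].

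Several ideas are borrowed. The use of $\iint z_i^2z_j^2$ to control the cubic terms comes from [5], which follows Glimm [4] and Bony [2]. Lemma 2 is the transversal interaction lemma of Bianchini and Bressan [1, §7], and we include its proof. Adding up the waves that approach a point is familiar from the inviscid theory [3, 4]. The quadratic correction is a standard normal form; a similar factor appears in [6].

**Notation.** We write $a\lesssim b$ for $a\le Cb$, and $a=O(b)$ for $|a|\le Cb$, where $C$ depends only on the quantities listed in the Theorem. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$. The vector $\hat Z_i$ is $Z$ with its $i$-th component deleted. We often use

$$\|Z\|_\infty^2\le2\|Z\|_2\|Z_x\|_2. \tag{1.6}$$

## 2. The equations

**The profile.** By the Cole–Hopf formula, $w_x$ and its derivatives are smooth and decay exponentially in $x$, locally uniformly in $t$. Moreover

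$$(w_x)_t+(w\,w_x)_x-(w_x)_{xx}=0. \tag{2.1}$$

This equation gives

$$0<w_x\le\min\{\delta^2,1/t\},\qquad \int w_x\,dx=\delta,\qquad \int_0^\infty\!\!\int(w_x^3+2w_{xx}^2)\,dx\,dt\le\delta^3. \tag{2.2}$$

For the first bound, compare with the solutions $0$ and $(t+2\delta^{-2})^{-1}$ of $q_t+wq_x+q^2=q_{xx}$. For the other two, multiply (2.1) by $1$ and by $2w_x$, and integrate.

**Local theory.** Since $DF(U_c)U_c'=wU_c'$, the perturbation satisfies

$$W_t-W_{xx}=H:=U_c''(w)w_x^2-\big(F(\bar U+W)-F(\bar U)\big)_x. \tag{2.3}$$

The map $W\mapsto H$ is Lipschitz from a small ball of $H^2$ into $H^1$, and $\|e^{t\partial_x^2}\|_{H^1\to H^2}\lesssim 1+t^{-1/2}$. The usual contraction argument gives a unique local solution with

$$W\in C_tH^2\cap L^2_tH^3,\qquad W_t\in C_tL^2\cap L^2_tH^1.$$

It continues as long as $\|W\|_{H^2}$ stays small. This regularity justifies the computations below, with pointwise relations understood almost everywhere.

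**Characteristic form.** Put

$$\mathcal L_i=\partial_t+\lambda_i\partial_x-\partial_x^2,\qquad c_{ij}(w)=-l_i\,D^2F(\bar U)[r_i,r_j].$$

**Lemma 1.** *Suppose $\delta\le1$ and $|W|\le\min\{1,\kappa\}$. Then*

$$\begin{gathered}\mathcal L_iz_i=z_i\sum_jc_{ij}z_{j,x}-\lambda_i'w_xz_i+e_i,\\ |e_i|\lesssim\big(|\hat Z_i|+|Z|^2+w_x\big)|Z_x|+w_x\big(|\hat Z_k|+|Z|^2+w_x\big).\end{gathered} \tag{2.4}$$

*Moreover, with $a_i=\frac23c_{ii}z_i+2\sum_{j\ne i}c_{ij}z_j=O(|Z|)$,*

$$\begin{gathered}(z_i^2)_t+\big((\lambda_i-a_i)z_i^2\big)_x-(z_i^2)_{xx}=S_i:=-2z_{i,x}^2-w_xz_i^2+E_i,\\ |E_i|\lesssim\big(|z_i||\hat Z_i|+|Z|^3+w_x|Z|\big)|Z_x|+w_x|Z|\big(|\hat Z_k|+|Z|^2+w_x\big).\end{gathered} \tag{2.5}$$

*Proof.* Let $B=DF(\bar U)$ and $N=F(U)-F(\bar U)-BW$. From (2.3), $\lambda_iz_i=l_iBW$ and $w_t-w_{xx}=-ww_x$, we get

$$z_{i,t}+(\lambda_iz_i)_x-z_{i,xx}=-l_iN_x+w_x\,l_i'(B-w)W-2w_x\,l_i'W_x+w_x^2\big(l_iU_c''-l_i''W\big).$$

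Here $(B-w)W=\sum_{j\ne k}(\lambda_j-w)z_jr_j=O(|\hat Z_k|)$. By Taylor's formula,

$$N_x=D^2F(\bar U)[W,W_x]+O\big(|W|^2|W_x|+w_x|W|^2\big).$$

Substituting $W=z_ir_i+O(|\hat Z_i|)$ and $W_x=\sum_jz_{j,x}r_j+O(w_x|Z|)$ gives (2.4).

Multiplying (2.4) by $2z_i$ gives the identity in (2.5), with

$$E_i=2z_ie_i+(1-\lambda_i')w_xz_i^2+\Big[2z_i^2\sum_jc_{ij}z_{j,x}-(a_iz_i^2)_x\Big].$$

The second term vanishes for $i=k$, because $\lambda_k'=1$. For $i\ne k$ it is $O(w_x|Z||\hat Z_k|)$. The bracket equals $-4z_iz_{i,x}\sum_{j\ne i}c_{ij}z_j+O(w_x|Z|^3)$. ∎

## 3. Stability

**Lemma 2** (Bianchini–Bressan). *Let $u,v\ge0$ belong to $C([0,T];W^{2,1})\cap C^1([0,T];L^1)$ and satisfy*

$$u_t+(\alpha u)_x-u_{xx}=\varphi,\qquad v_t+(\beta v)_x-v_{xx}=\psi .$$

*Assume that $\alpha,\beta$ are bounded and Lipschitz in $x$, and that $\inf\beta-\sup\alpha\ge\theta>0$. Then*

$$\theta\int_0^T\!\!\int uv\,dx\,dt\le\Big(\|u(0)\|_1+\int_0^T\|\varphi\|_1\,dt\Big)\Big(\|v(0)\|_1+\int_0^T\|\psi\|_1\,dt\Big).$$

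*Proof.* Call the two factors on the right $\mu(T)$ and $\nu(T)$. Integrating the equations gives $\|u(t)\|_1\le\mu(t)$ and $\|v(t)\|_1\le\nu(t)$.

Let $K(\xi)=\min\{1,e^{\theta\xi/2}\}$. Then $K'\ge0$, and $\theta K'-2K''$ is $\theta$ times the Dirac mass at $0$. Set $J(t)=\iint K(x-y)u(t,x)v(t,y)\,dx\,dy$. Integration by parts gives

$$\begin{aligned}J'&\le\iint\big[(\alpha(x)-\beta(y))K'(x-y)+2K''(x-y)\big]u(x)v(y)\,dx\,dy+\mu'\nu+\mu\nu'\\ &\le-\theta\int uv\,dx+(\mu\nu)'.\end{aligned}$$

Integrate in time, and use $J(T)\ge0$ and $J(0)\le\mu(0)\nu(0)$. ∎

In the rest of this section, $\iint$ denotes the integral over $[0,T]\times\mathbb R$. Define

$$M=\iint\big(|Z_x|^2+w_x|Z|^2\big),\qquad Q=\iint\Big(\sum_{i\ne j}z_i^2z_j^2+w_x|\hat Z_k|^2\Big).$$

**Proposition 3.** *If $A$ is small, the solution is global and satisfies (1.2). Moreover, with $T=\infty$,*

$$M+Q+\sum_i\iint|S_i|\lesssim A^2. \tag{3.1}$$

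*Proof.* Let $\varepsilon>0$ be a small constant. Suppose that $A$, $\delta$, $Q$ and $\sup_{[0,T]}\|W\|_{H^2}$ are all at most $\varepsilon$.

*Step 1: energy.* By (1.6), $\int|Z|^6\,dx\lesssim\|Z\|_2^4\|Z_x\|_2^2$. Hence Cauchy–Schwarz and (2.2) give

$$\iint|E_i|\lesssim M^{1/2}\big(Q+\varepsilon^2M+\delta^3\big)^{1/2}.$$

Summing (2.5) over $i$ and integrating gives

$$\sup_{[0,T]}\|Z\|_2^2+M\lesssim A^2+\sum_i\iint|E_i|.$$

For small $\varepsilon$, Young's inequality therefore yields

$$\sup_{[0,T]}\|Z\|_2^2+M+\sum_i\iint|S_i|\lesssim A^2+Q. \tag{3.2}$$

*Step 2: transversality.* The speed in (2.5) is $\lambda_i(w_-)+O(\varepsilon)$, and the speed in (2.1) is $\lambda_k(w_-)+O(\varepsilon)$. So Lemma 2, with $\theta=\theta_0/2$, applies to each pair $\{z_i^2,z_j^2\}$ with $i\ne j$. It also applies to each pair $\{z_i^2,w_x\}$ with $i\ne k$. By (3.2) and $\int w_x\,dx=\delta$,

$$Q\lesssim(A^2+Q)(A^2+Q+\delta)\lesssim\varepsilon\,(A^2+Q).$$

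Thus $Q\le A^2$ for small $\varepsilon$, and the left side of (3.2) is $O(A^2)$. In particular,

$$\sup_{[0,T]}\|W\|_2^2+\iint\big(|W_x|^2+w_x|W|^2\big)\lesssim A^2. \tag{3.3}$$

*Step 3: derivatives.* The heat equation (2.3) gives

$$\frac d{dt}\|\partial_x^jW\|_2^2+\|\partial_x^{j+1}W\|_2^2\le\|\partial_x^{j-1}H\|_2^2,\qquad j=1,2.$$

Since $W$, $W_x$ and $w_x$ are bounded,

$$|H|\lesssim|W_x|+w_x|W|+w_x^2,\qquad |H_x|\lesssim|W_{xx}|+|W_x|+|w_{xx}|+w_x^2 .$$

Integrate in time, first for $j=1$ and then for $j=2$, using (3.3) and (2.2). Since $w_x\le1$, this proves (1.2) on $[0,T]$.

Now fix $\varepsilon$ and take $A$ small, recalling that $\delta\le A^{2/3}$. The bounds just proved give $Q\le\varepsilon/2$ and $\sup_{[0,T]}\|W\|_{H^2}\le\varepsilon/2$. Both quantities are continuous in $T$, and $Q=0$ at $T=0$. Hence the solution is global and the bounds hold for every $T$. ∎

## 4. Decay

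**Proposition 4.** *If $A$ is small, then $\|Z(T)\|_\infty\lesssim AT^{-1/4}$ for all $T\ge1$.*

The energy estimate already gives this bound at some time $s$ shortly before $T$. The maximum principle will carry it from $s$ to $T$.

*Proof.* Let $\eta\in(0,\frac12]$ be a constant to be fixed at the end. Until then, implied constants do not depend on $\eta$. By (3.1), (1.2) and (1.6), there is $s\in[(1-\eta)T,T)$ with

$$\|Z_x(s)\|_2^2\lesssim\frac{A^2}{\eta T},\qquad \|Z(s)\|_\infty\lesssim A(\eta T)^{-1/4}. \tag{4.1}$$

We work on the strip $[s,T]\times\mathbb R$. Let $m$ be the supremum of $|Z|$ there. We may assume $m\ge AT^{-1/4}$, since otherwise there is nothing to prove. Then (2.2) and (1.2) give

$$w_x\le 2/T,\qquad w_x\le(\delta^2)^{3/4}(2/T)^{1/4}\lesssim m\lesssim A,\qquad |Z_x|\lesssim A. \tag{4.2}$$

By (2.4), the functions $f_j:=\mathcal L_jz_j$ satisfy

$$|f_j|\lesssim(|Z|+w_x)(|Z_x|+w_x)\lesssim m\,(|Z_x|+w_x). \tag{4.3}$$

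Fix $i$ and a sign $\pm$, and write $Y=\hat Z_i$. We apply the maximum principle to

$$\Phi=\pm(1+\sigma)z_i+P,$$

where

$$\sigma=\sum_{j\ne i}\frac{c_{ij}}{\lambda_j-\lambda_i}\,z_j,\qquad P(t,x)=\sum_{j\ne i}\int_{I_{ij}(x)}\Big(\frac mA\,z_j^2+\frac1m\,z_{j,x}^2\Big)(t,y)\,dy .$$

For small $A$ we have $|\sigma|\le\frac12$. Also $P\ge0$, and

$$|P_x|\le\rho:=\frac mA|Y|^2+\frac1m|Y_x|^2 .$$

Error terms will be measured by

$$\mathcal R=(|Z|+X)|z_{i,x}|+X|Y_x|+g(t),$$

where

$$X=|Y|+|Y_x|+|Z|^2+w_x,\qquad g(t)=\frac mA\Big(\sum_j\|S_j\|_1+\|Z_x\|_2^2\Big)+\frac{\|Z_x\|_2^2}{mT}+\frac mT .$$

Note that $X|Z_x|+mw_x\lesssim\mathcal R$. By (3.1),

$$\int_s^Tg\,dt\lesssim(A+\eta)\,m+\frac{A^2}{mT}. \tag{4.4}$$

*Step 1: the factor $1+\sigma$ removes the terms $z_iz_{j,x}$ with $j\ne i$.* For any $C^2$ function $\gamma(w)$, Burgers' equation gives

$$\mathcal L_i\gamma=\gamma'(\lambda_i-w)w_x-\gamma''w_x^2.$$

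Also $\mathcal L_iz_j=(\lambda_i-\lambda_j)z_{j,x}+f_j$. Therefore

$$\mathcal L_i\sigma=-\sum_{j\ne i}c_{ij}z_{j,x}+O\big((|Z|+w_x)(|Z_x|+w_x)\big),\qquad |\sigma_x|\lesssim|Y_x|+w_x .$$

Insert this and (2.4) into

$$\mathcal L_i\big((1+\sigma)z_i\big)=f_i+z_i\mathcal L_i\sigma+\sigma f_i-2\sigma_xz_{i,x}.$$

The sums over $j\ne i$ cancel. What remains is $c_{ii}z_iz_{i,x}+O(X|Z_x|+mw_x)$. Thus

$$\big|\mathcal L_i\big((1+\sigma)z_i\big)\big|\lesssim\mathcal R. \tag{4.5}$$

*Step 2: the approaching energy decreases.* Suppose that $j\ne i$, $u\ge0$, and

$$u_t+(\lambda_ju+q)_x-u_{xx}\le h,$$

where $u$, $u_x$ and $q$ vanish at infinity. Integrating over $I_{ij}(x)$ gives

$$\mathcal L_i\int_{I_{ij}(x)}u\,dy\le-|\lambda_j-\lambda_i|\,u+|q|+\|h\|_1. \tag{4.6}$$

By (2.5), this applies to $u=z_j^2$, with $q=-a_jz_j^2=O(Az_j^2)$ and $h=S_j$.

It also applies to $u=v^2$, where $v=z_{j,x}$. Indeed, differentiating $\mathcal L_jz_j=f_j$ and multiplying by $2v$ gives

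$$(v^2)_t+(\lambda_jv^2-2vf_j)_x-(v^2)_{xx}=-\lambda_j'w_xv^2-2v_x^2-2v_xf_j\le Cw_xv^2+f_j^2 .$$

In this case $q=-2vf_j$ and $h=Cw_xv^2+f_j^2$. By (4.2), (4.3) and $\int w_x^2\,dx\le2/T$,

$$\frac{|q|}m\lesssim|Y_x|\big(|Z_x|+w_x\big)\lesssim\mathcal R,\qquad \frac{\|h\|_1}m\lesssim g .$$

Add the two instances of (4.6) with factors $m/A$ and $1/m$, and sum over $j\ne i$. For small $A$ we obtain

$$\mathcal L_iP\le-\tfrac12\theta_0\,\rho+C\mathcal R. \tag{4.7}$$

*Step 3: the errors are absorbed.* Differentiating the definition of $\Phi$ gives

$$|z_{i,x}|\lesssim|\Phi_x|+\rho+|Z||Y_x|+mw_x .$$

Since $|Z|+X\lesssim A$ and $(|Z|+X)|Z|\lesssim X$, it follows that

$$\mathcal R\lesssim|\Phi_x|+A\rho+X|Y_x|+g .$$

By the arithmetic–geometric mean inequality,

$$X|Y_x|\le\sqrt A\,\Big(\frac mAX^2+\frac1m|Y_x|^2\Big)\lesssim\sqrt A\,(\rho+g).$$

The last step uses $m/A\lesssim1/m$, $|Z|^4\lesssim\|Z_x\|_2^2$ and $w_x^2\lesssim A/T$. Hence $\mathcal R\lesssim|\Phi_x|+\sqrt A\,\rho+g$. For small $A$, (4.5) and (4.7) now give

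$$\mathcal L_i\Phi\le C|\Phi_x|+Cg(t). \tag{4.8}$$

*Step 4: the maximum principle.* The function $\Phi$ is bounded, so (4.8) implies

$$\Phi(t,x)\le\Gamma(t):=\sup_y\Phi(s,y)+C\int_s^tg\,d\tau .$$

To justify this at our regularity, put $\chi=(\Phi-\Gamma)_+$ and multiply (4.8) by $\chi e^{-|x|}$. Integration by parts gives $\frac d{dt}\int\chi^2e^{-|x|}dx\lesssim\int\chi^2e^{-|x|}dx$. Since $\chi(s)=0$, we get $\chi=0$.

By (1.2) and (4.1),

$$\sup_y\Phi(s,y)\lesssim A(\eta T)^{-1/4}+Am+\frac{A^2}{\eta mT}.$$

Now take all $i$ and both signs. Using $P\ge0$, $|\sigma|\le\frac12$, (4.4) and $A^2/(mT)\le AT^{-1/4}$, we obtain

$$m\le C(A+\eta)\,m+C\eta^{-1}AT^{-1/4}.$$

Fix $\eta$ with $C\eta\le\frac14$, and require $CA\le\frac14$. Then $m\lesssim AT^{-1/4}$. ∎

## 5. Proof of the Theorem

Existence, uniqueness and (1.2) follow from the local theory and Proposition 3.

Proposition 4 for $t\ge1$, and (1.2) for $t\le1$, give $\|W(t)\|_\infty\lesssim A(1+t)^{-1/4}$. Since $\|W(t)\|_2\lesssim A$, the inequality $\|W\|_p\le\|W\|_2^{2/p}\|W\|_\infty^{1-2/p}$ proves (1.3).

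The first term of (1.4) is bounded by (1.3). For the others, the definitions give

$$\mathcal D_p+\mathcal G_p+\mathcal Y_p\le\|Z\|_\infty^{p-2}\int\Big(|Z_x|^2+w_x|Z|^2+\sum_{i\ne j}z_i^2z_j^2\Big)dx,$$

$$\mathcal B_p\le C_p\|Z\|_\infty^{p-2}\|Z\|_2^2\|Z_x\|_2^2 .$$

Integrate in time, and use (3.1) and $\|Z\|_\infty+\|Z\|_2\lesssim A$. This proves (1.4).

Finally, the classical scalar theorem of Il'in and Oleinik [7], also used in [5], states that the Burgers solution satisfies $\sup_x|w(t,x)-w^R(x/t)|\to0$ as $t\to\infty$. Since $U_c$ is Lipschitz and $\|W(t)\|_\infty\to0$, (1.5) follows. ∎

**Remark (sharpness).** No exponent in (1.3) can be improved in an estimate that is uniform in the data. Take $F(u,v,r)=(-u,v^2/2,r)$ and $\bar U=(0,w,0)$ with $|w|\le\frac12$. Then $W=(u,0,0)$ solves (2.3) whenever $u_t-u_x=u_{xx}$. Choose $u(0,x)=\delta^{3/2}\ell^{-1/2}e^{-x^2/\ell^2}$ with $\ell\ge1$. Then $A$ is comparable to $\delta^{3/2}$, uniformly in $\ell$. At time $t=\ell^2$, the norm $\|W(t)\|_p$ is comparable to $At^{-\frac12(\frac12-\frac1p)}$.

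## References

1. S. Bianchini and A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005), 223–342.
2. J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace*, Journées Équations aux dérivées partielles (1987).
3. A. Bressan, T.-P. Liu and T. Yang, *$L^1$ stability estimates for $n\times n$ conservation laws*, Arch. Rational Mech. Anal. 149 (1999), 1–22.
4. J. Glimm, *Solutions in the large for nonlinear hyperbolic systems of equations*, Comm. Pure Appl. Math. 18 (1965), 697–715.
5. M. He, F. Huang, L. Liu and L. Xu, *Asymptotic stability and $L^p$ time-decay rates of rarefaction waves for systems of viscous conservation laws*, arXiv:2611.03732 (2026).
6. M. He, F. Huang, L. Liu and L. Xu, *Time-decay rates toward rarefaction waves for the one-dimensional isentropic compressible Navier–Stokes equations*, arXiv:2611.01956 (2026).
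7. A. M. Il'in and O. A. Oleinik, *Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time*, Mat. Sb. 51(93) (1960), 191–216.
8. A. Matsumura and K. Nishihara, *Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 3 (1986), 1–13.
9. A. Szepessy and K. Zumbrun, *Stability of rarefaction waves in viscous media*, Arch. Rational Mech. Anal. 133 (1996), 249–298.
10. Z. Xin, *Asymptotic stability of rarefaction waves for $2\times2$ viscous hyperbolic conservation laws*, J. Differential Equations 73 (1988), 45–77.
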